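\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\wand}{\mathbin{-\!\!\ast}}
\newcommand{\sept}{\mathbin{-\!\!\circledast}}
\newcommand{\SL}[1]{\mathrm{SL}(#1)}
\newcommand{\ls}{\mathtt{ls}}
\newcommand{\reach}{\mathtt{reach}}
\newcommand{\emp}{\mathtt{emp}}
\newcommand{\size}{\mathtt{size}}
\newcommand{\alloc}{\mathtt{alloc}}
\newcommand{\fclosed}{\mathtt{closed}}
\newcommand{\fcycle}{\mathtt{cycle}}
\newcommand{\fpath}{\mathtt{path}}
\newcommand{\fshort}{\mathtt{short}}
\newcommand{\floops}{\mathtt{loops}}
\newcommand{\fnoloop}{\mathtt{noloop}}
\newcommand{\ffit}{\mathtt{fit}}
\newcommand{\fleq}{\mathtt{leq}}
\newcommand{\feq}{\mathtt{eq}}
\newcommand{\fmem}{\mathtt{mem}}
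\newcommand{\vx}{\mathtt{x}}
\newcommand{\vy}{\mathtt{y}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\egdef}{\stackrel{\mathrm{def}}{=}}

\title{A Direct Undecidability Proof for Quantifier-Free\\ Separation Logic with List Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demri, Lozes and Mansutti proved that satisfiability is undecidable for quantifier-free separation logic with the separating conjunction, the magic wand and the list segment predicate~$\ls$. Their proof simulates first-order separation logic and relies on its undecidability. We give a short proof that relies only on the halting problem for two-counter machines. A finite set of integers is stored in the lengths of the cycles of a heap, and a pigeonhole argument lets the magic wand test membership in this set. The predicate $\ls$ serves only to say that no pointer dangles. The proof uses two program variables, which is optimal, and only list segments of length three.
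\end{abstract}

\section{Introduction}

Separation logic~\cite{IO01,Reynolds02} describes the memory of pointer programs with two spatial connectives. The separating conjunction $\ast$ splits a heap, and the magic wand $\wand$ quantifies over its extensions. Linked lists are specified with the predicate $\ls$. For quantifier-free formulae with all Boolean connectives, on heaps with one record field, the following is known.
\begin{itemize}
\item Without $\ls$, satisfiability is \textsc{PSpace}-complete~\cite{CYO01}.
\item Without $\wand$, it is again \textsc{PSpace}-complete~\cite{DLM21}.
\item For the full logic $\SL{\ast,\wand,\ls}$ it is undecidable, by a theorem of Demri, Lozes and Mansutti~\cite[Section~3]{DLM21}.
\end{itemize}

The proof of the last result has three layers. It starts from the undecidability of first-order separation logic with one record field, a substantial theorem obtained by simulating weak second-order logic~\cite{BDL12,DD16}. It then eliminates the quantifiers by keeping their values in heap cells, which must be copied across each magic wand. Finally, it defines three auxiliary predicates from $\ls$, through a case analysis of small heaps. One may ask whether the passage through first-order separation logic is needed.

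\paragraph{Our contribution.}
We prove the theorem (Theorem~\ref{thm:main}) without any of these layers. A two-counter machine halts exactly when some finite set $S$ of integers contains a given number and obeys finitely many conditions of the form
\[
  \text{for all } n\geq 0,\qquad an+r\in S \ \text{ implies } \ a'n+r'\in S .
\]
We read $k\in S$ as ``the heap has a cycle of length $2k$'', and we range over $n$ by adding $n$ self-loops with the magic wand. Keeping every other cell of such a cycle leaves $k$ isolated cells. These can be threaded into paths of length at most $2a$ that end in distinct self-loops if and only if $k\leq an$. This gives the membership test. No translation of formulae is involved, and the heap need not record the order of the configurations.

The argument also gives a sharper statement. Undecidability is obtained in~\cite{DLM21} with four program variables, and also with $\ls$ replaced by the two predicates $\reach(\vx,\vy)=2$ and $\reach(\vx,\vy)=3$. Here two variables and the second predicate are enough (Corollary~\ref{cor:variants}).

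Several ingredients come from earlier work. Comparing cardinalities with the magic wand, by means of heaps made of isolated cells, is an idea of Brochenin, Demri and Lozes~\cite{BDL12}. Demri and Deters~\cite{DD15} used such comparisons to encode counter machines with two quantified variables. Both papers count the predecessors of quantified locations. Detecting an unnamed cell by completing it into a short path between two variables is a device from~\cite[Section~3.4]{DLM21}. The arithmetic coding of machines follows Minsky~\cite{Minsky67} and Conway~\cite{Conway72}; see also~\cite{Downey72,HVW17} for encodings in Presburger arithmetic with a unary predicate. Pagel and Zuleger~\cite{PZ21} traced the undecidability in~\cite{DLM21} to unnamed dangling pointers, and recovered decidability by changing the semantics of~$\ast$. The reduction from counter machines by Brotherston and Kanovich~\cite{BK14} concerns a different language, whose propositional letters range over sets of heaps.

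\section{Preliminaries}

\subsection{The logic $\SL{\ast,\wand,\ls}$}

We use the syntax and semantics of~\cite{DLM21}. There are countably infinite sets of program variables and of locations. A \emph{store} $s$ maps variables to locations. A \emph{heap} $h$ is a finite partial function from locations to locations, viewed as a set of \emph{cells} $\ell\mapsto h(\ell)$. Two heaps are \emph{disjoint} if their domains are, and their union is then written $h_1+h_2$. The formulae are
\[
 \varphi ::= \emp \mid \vx=\vy \mid \vx\hookrightarrow\vy \mid \ls(\vx,\vy) \mid \neg\varphi \mid \varphi\wedge\varphi \mid \varphi\ast\varphi \mid \varphi\wand\varphi .
\]
The Boolean connectives are classical, and $(s,h)$ satisfies
\begin{center}
\begin{tabular}{lcl}
$\emp$ & iff & $h$ is empty;\\
$\vx=\vy$ & iff & $s(\vx)=s(\vy)$;\\
$\vx\hookrightarrow\vy$ & iff & $s(\vx)\mapsto s(\vy)$ is a cell of $h$;\\
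$\ls(\vx,\vy)$ & iff & $h=\{\ell_0\mapsto\ell_1,\dots,\ell_{k-1}\mapsto\ell_k\}$ for some $k\geq0$ and\\
 & & distinct $\ell_0,\dots,\ell_k$ with $\ell_0=s(\vx)$ and $\ell_k=s(\vy)$;\\
$\varphi\ast\psi$ & iff & $h=h_1+h_2$ for some $h_1,h_2$ with $(s,h_1)\models\varphi$ and $(s,h_2)\models\psi$;\\
$\varphi\wand\psi$ & iff & $(s,h+h')\models\psi$ for all $h'$ disjoint from $h$ with $(s,h')\models\varphi$.
\end{tabular}
\end{center}
A formula is \emph{satisfiable} if some pair $(s,h)$ satisfies it, and \emph{valid} if all pairs do.

The following abbreviations are standard.
\begin{itemize}
\item $\varphi\sept\psi\egdef\neg(\varphi\wand\neg\psi)$ says that $\psi$ holds after adding some heap that satisfies $\varphi$.
\item $\Box\varphi\egdef\neg(\top\ast\neg\varphi)$ says that every subheap satisfies $\varphi$.
\item $\alloc(\vx)\egdef(\vx\hookrightarrow\vx)\wand\bot$ says that $s(\vx)\in\dom(h)$.
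\item $\size\geq k$ is $\top\ast\neg\emp\ast\dots\ast\neg\emp$, with $k$ copies of $\neg\emp$, and says that there are at least $k$ cells. Boolean combinations give $\size\leq k$ and $\size=k$.
\item $\reach(\vx,\vy)=k$ stands for $\top\ast(\ls(\vx,\vy)\wedge\size=k)$.
\end{itemize}

\subsection{Counter machines and affine rules}

A \emph{two-counter machine} has counters $c_1,c_2$ over $\mathbb N$ and instructions numbered $1,\dots,p$. Each instruction is an increment ``$c:=c+1$; go to $j$'', a test ``if $c=0$ go to $j$, else $c:=c-1$ and go to $j'$\,'', or ``halt''. The run starts at instruction $1$ with both counters zero; an input can be supplied by initial increments. The following is the only external result in our undecidability proof.

\begin{proposition}[{\cite[Section~14.1]{Minsky67}}]\label{prop:minsky}
It is undecidable whether a two-counter machine halts.
\end{proposition}

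A \emph{rule} is an expression $an+r\to a'n+r'$, where $a,r,a',r'$ are positive integers. A set $S$ of positive integers is \emph{stable} under this rule if, for every $n\geq0$, $an+r\in S$ implies $a'n+r'\in S$.

\begin{lemma}\label{lem:rules}
From a machine $M$ one can compute an integer $m_0\geq1$ and a finite set $\mathcal R$ of rules such that $M$ halts iff some finite set contains $m_0$ and is stable under all rules of $\mathcal R$.
\end{lemma}

\begin{proof}
If after $t$ steps $M$ is at instruction $i$ with counter values $c_1,c_2$, let
\[
  m_t \egdef pN+i, \qquad\text{where } N=2^{c_1}3^{c_2}5^{t}.
\]
As $1\leq i\leq p$, the number $m_t$ determines $i$ and $N$, and hence $t$. Let $d=2$ if instruction $i$ acts on $c_1$, and $d=3$ if it acts on $c_2$. The rules for instruction $i$ are
\[
\begin{array}{lrcll}
\text{increment:} & pn+i &\to& 5pdn+j,\\
\text{test:} & pdn+i &\to& 5pn+j',\\
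 & p(dn+e)+i &\to& 5p(dn+e)+j &\quad (0<e<d),
\end{array}
\]
and there are none for ``halt''. The counter concerned is positive iff $d$ divides $N$. So one application of a rule to $m_t$ yields $m_{t+1}$ and nothing else, and no rule applies if $M$ has halted. The least stable set containing $m_0=p+1$ therefore consists of the numbers $m_t$. They are pairwise distinct, so this set is finite iff $M$ halts.
\end{proof}

\section{Undecidability of $\SL{\ast,\wand,\ls}$}

We first carry out the reduction with one auxiliary predicate. Fix a store $s$, which we omit from the notation, and a finite set of \emph{reserved} locations. A heap $h$ is \emph{closed} if
\[
  \ran(h)\subseteq\dom(h) \quad\text{and}\quad \dom(h) \text{ contains no reserved location.}
\]
Sections~\ref{sec:shapes}--\ref{sec:reduction} assume a formula $\fclosed$ that holds exactly on the closed heaps. Section~\ref{sec:closed} provides this formula when the reserved locations are $s(\vx)$ and $s(\vy)$, and Section~\ref{sec:results} draws the conclusions.

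\subsection{Cycles, paths and matchings}\label{sec:shapes}

Consider a heap $\{\ell_0\mapsto\ell_1,\dots,\ell_{k-1}\mapsto\ell_k\}$ in which no $\ell_i$ is reserved. It is a \emph{path} of length $k\geq0$, with \emph{end} $\ell_k$, if $\ell_0,\dots,\ell_k$ are distinct. It is a \emph{cycle} of length $k\geq1$ if $\ell_0,\dots,\ell_{k-1}$ are distinct and $\ell_k=\ell_0$. A \emph{loop} is a cycle of length one, and a heap is \emph{loop-free} if it contains no loop.

A heap is \emph{linear} if it is a union of zero or more non-empty paths, called its \emph{components}, no two of which share a location. It is \emph{$k$-short} if moreover all its components have length at most~$k$. A \emph{matching} is a $1$-short heap. Define
\begin{align*}
\fcycle &\egdef \fclosed\wedge\neg\emp\wedge\neg\big((\fclosed\wedge\neg\emp)\ast\neg\emp\big),\\
\fpath &\egdef (\size=1)\sept\fcycle,\\
\fshort_k &\egdef (\neg\emp\sept\fcycle)\wedge\Box(\fpath\Rightarrow\size\leq k),\\
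\floops &\egdef \Box(\size=1\Rightarrow\fcycle),\\
\fnoloop &\egdef \Box(\size=1\Rightarrow\neg\fcycle).
\end{align*}

\begin{lemma}\label{lem:shapes}
These formulae define, respectively, the cycles, the paths, the $k$-short heaps, the unions of zero or more loops, and the loop-free heaps.
\end{lemma}

\begin{proof}
Following pointers in a non-empty closed heap leads to a cycle. A cycle is closed and contains no other cycle. Hence the cycles are the minimal non-empty closed heaps, as $\fcycle$ states.

Deleting one cell from a cycle leaves a path, and deleting one or more leaves a linear heap. Conversely, a non-empty linear heap becomes a cycle when the end of each component is linked to the start of the next in cyclic order, with one new cell per component. The empty heap becomes a cycle by adding a loop. So $\fpath$ defines the paths and $\neg\emp\sept\fcycle$ defines the linear heaps. A non-empty path in a linear heap lies within one component, which gives the claim for $\fshort_k$. The last two claims are immediate.
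\end{proof}

Loops cannot be confused with the other cells when a heap is split. Precisely, let $L$ be a union of loops, let $g$ be a loop-free heap disjoint from $L$, and let $\varphi$ hold only on loop-free heaps. In a splitting of $L+g$, a part satisfying $\varphi$ lies within $g$, and a part satisfying $\floops$ lies within $L$. Therefore
\begin{align}
L+g\models\floops\ast\varphi &\quad\text{iff}\quad g\models\varphi, \label{eq:test}\\
L+g\models\varphi\ast\psi &\quad\text{iff}\quad g=g_1+g_2 \text{ for some } g_1,g_2 \text{ with } g_1\models\varphi \text{ and } L+g_2\models\psi. \label{eq:drop}
\end{align}

\subsection{Encoding sets of integers as cycles in the heap}\label{sec:encoding}

We begin by comparing the size of a matching with a number of loops. For $a\geq1$ and $r\geq0$, let
\[
\ffit_a \egdef \fnoloop\sept\big(\fclosed\wedge(\floops\ast\fshort_{2a})\big),
\qquad
\fleq_{a,r}\egdef(\size\leq r)\ast\ffit_a .
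\]

\begin{lemma}\label{lem:count}
Let $L$ consist of $n\geq0$ loops, and let $B$ be a matching of $k$ cells that shares no location with $L$. Then
\begin{center}
\textbf{\textup{(I)}} $L+B\models\ffit_a$ iff $k\leq an$; \qquad
\textbf{\textup{(II)}} $L+B\models\fleq_{a,r}$ iff $k\leq an+r$.
\end{center}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,x=1.5cm,y=1cm,
   loc/.style={circle,fill,inner sep=1.6pt,outer sep=1.5pt}]
\node[loc,label=above:$u_1$] (u1) at (0,1) {};
\node[loc,label=above:$v_1$] (v1) at (1,1) {};
\node[loc,label=above:$u_2$] (u2) at (2,1) {};
\node[loc,label=above:$v_2$] (v2) at (3,1) {};
\node[loc,label=above:$\ell$] (l1) at (4,1) {};
\node[loc] (u3) at (2,0) {};
\node[loc] (v3) at (3,0) {};
\node[loc] (l2) at (4,0) {};
\draw[->] (u1) -- (v1);
\draw[->] (u2) -- (v2);
\draw[->] (u3) -- (v3);
\draw[->,dashed] (v1) -- (u2);
\draw[->,dashed] (v2) -- (l1);
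\draw[->,dashed] (v3) -- (l2);
\draw[->] (l1) to[out=-40,in=40,looseness=14] (l1);
\draw[->] (l2) to[out=-40,in=40,looseness=14] (l2);
\end{tikzpicture}
\caption{The case $k=3$, $n=2$, $a=2$. The cells of $L+B$ are solid and those of $E$ are dashed.}
\label{fig:count}
\end{figure}

\begin{proof}
(I) By~\eqref{eq:test}, $\ffit_a$ holds iff there is a loop-free heap $E$, disjoint from $L+B$, such that $L+B+E$ is closed and $B+E$ is $2a$-short.

Suppose that $E$ exists. The end of a component of $B+E$ is not in $\dom(B+E)$, so by closedness it is in $\dom(L)$. Distinct components have distinct ends, so there are at most $n$ components. Each has at most $2a$ cells, and two consecutive cells cannot both belong to the matching $B$. Thus each component has at most $a$ cells of $B$, and $k\leq an$.

Suppose that $k\leq an$. Partition $B$ into at most $n$ non-empty groups of at most $a$ cells, and give each group its own location in $\dom(L)$. For a group $u_1\mapsto v_1,\dots,u_j\mapsto v_j$ with location $\ell$, put in $E$ the cells
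\[
  v_1\mapsto u_2,\quad \dots,\quad v_{j-1}\mapsto u_j,\quad v_j\mapsto\ell
\]
(see Figure~\ref{fig:count}). Then $E$ is loop-free and disjoint from $L+B$, the heap $L+B+E$ is closed, and each group becomes a component of $B+E$ of length $2j\leq2a$.

(II) If $k\leq an+r$, remove $\min(k,r)$ cells of $B$ and apply (I). Conversely, removing at most $r$ cells leaves $n'\leq n$ loops and a matching of $k'\geq k-r$ cells. If this remainder satisfies $\ffit_a$, then $k-r\leq k'\leq an'\leq an$ by (I).
\end{proof}

Every heap $h$ encodes a finite set, namely
\[
  S(h)\egdef\{k\geq1 \mid h \text{ contains a cycle of length } 2k\}.
\]
To test membership, we select a cycle, discard every other cell, and count the cells that remain. For $a,r\geq1$, let
\begin{align*}
\feq_{a,r} &\egdef (\floops\ast\fshort_1)\wedge\fleq_{a,r}\wedge\neg\fleq_{a,r-1},\\
\fmem_{a,r} &\egdef \fnoloop\ast\Big(\big(\floops\ast(\fcycle\wedge\fnoloop)\big)\wedge\big(\fshort_1\ast\feq_{a,r}\big)\Big).
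\end{align*}

\begin{lemma}\label{lem:mem}
Let $h$ be loop-free, and let $L$ be a heap of $n\geq0$ loops disjoint from $h$. Then $L+h\models\fmem_{a,r}$ iff $an+r\in S(h)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:test} and~\eqref{eq:drop}, the formula holds iff $h$ contains a cycle $C$ that splits into two matchings, $C=B'+B$, with $L+B\models\fleq_{a,r}\wedge\neg\fleq_{a,r-1}$. All locations of $C$ are in $\dom(h)$, so $B$ shares no location with $L$. By Lemma~\ref{lem:count}, the last condition thus says that $B$ has exactly $an+r$ cells.

When a cycle is split into two matchings, its cells alternate between them, so each receives half of the cells. Every cycle of even length has such a splitting. Hence the formula holds iff $h$ contains a cycle of length $2(an+r)$.
\end{proof}

\subsection{The reduction}\label{sec:reduction}

Given a machine $M$, take $m_0$ and $\mathcal R$ from Lemma~\ref{lem:rules}, and let $\Phi_M$ be
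\[
\fnoloop\ \wedge\ \big(\top\ast(\fcycle\wedge\size=2m_0)\big)\ \wedge
\bigwedge_{(an+r\,\to\,a'n+r')\in\mathcal R}\big(\floops\wand(\fmem_{a,r}\Rightarrow\fmem_{a',r'})\big).
\]

\begin{lemma}\label{lem:reduction}
Some heap satisfies $\Phi_M$ iff $M$ halts.
\end{lemma}

\begin{proof}
For every heap $h$ and every $n\geq0$, there is a heap of $n$ loops disjoint from $h$. So, by Lemma~\ref{lem:mem}, $h\models\Phi_M$ iff $h$ is loop-free and $S(h)$ contains $m_0$ and is stable under $\mathcal R$. Each $S(h)$ is finite. Conversely, each finite set $S$ of positive integers equals $S(h)$ for a loop-free $h$: take disjoint cycles of the lengths $2k$ with $k\in S$. Lemma~\ref{lem:rules} concludes the proof.
\end{proof}

\subsection{Expressing the auxiliary predicate}\label{sec:closed}

It remains to define $\fclosed$, and this is the only use of $\ls$. A dangling pointer is detected by completing it, with two new cells, into a list of length three:
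\[
\fclosed\egdef\neg\alloc(\vx)\wedge\neg\alloc(\vy)\wedge
\Big((\size=2)\wand\neg\big(\reach(\vx,\vy)=3\vee\reach(\vy,\vx)=3\big)\Big).
\]

\begin{lemma}\label{lem:closed}
Let $s(\vx)\neq s(\vy)$, and let these two locations be the reserved ones. Then $(s,h)\models\fclosed$ iff $h$ is closed.
\end{lemma}

\begin{proof}
Both sides imply $s(\vx),s(\vy)\notin\dom(h)$, so assume this.

Suppose that $\ran(h)\subseteq\dom(h)$. In any extension $h+h'$, following pointers from a location of $\dom(h)$ never leaves $\dom(h)$. A list segment ending in $s(\vx)$ or $s(\vy)$ therefore uses only cells of $h'$. If $h'$ has two cells, no such segment has length three.

Suppose instead that $h$ has a cell $u\mapsto v$ with $v\notin\dom(h)$. By the symmetry between $\vx$ and $\vy$, we may assume $v\neq s(\vx)$. If $v\neq s(\vy)$, let $h'=\{s(\vx)\mapsto u,\ v\mapsto s(\vy)\}$. If $v=s(\vy)$, let $h'=\{s(\vx)\mapsto w,\ w\mapsto u\}$ with $w$ fresh. In both cases $h'$ has two cells and is disjoint from $h$, and $(s,h+h')\models\reach(\vx,\vy)=3$.
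\end{proof}

\subsection{Undecidability results and refinements}\label{sec:results}

\begin{theorem}\label{thm:main}
Satisfiability of $\SL{\ast,\wand,\ls}$ formulae is undecidable, already for formulae with two program variables.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:closed}, Lemma~\ref{lem:reduction} applies to every store with $s(\vx)\neq s(\vy)$. Hence the formula $\vx\neq\vy\wedge\Phi_M$, which is computable from $M$, is satisfiable iff $M$ halts. Now apply Proposition~\ref{prop:minsky}.
\end{proof}

The consequences for enumerability noted in~\cite{DLM21} follow as well. For satisfiability we use their device of evaluating a magic wand on the empty heap.

\begin{corollary}
Neither the valid nor the satisfiable formulae of $\SL{\ast,\wand,\ls}$ form a recursively enumerable set.
\end{corollary}

\begin{proof}
The halting machines are recursively enumerable, so by Proposition~\ref{prop:minsky} the others are not. A machine $M$ does not halt iff $\vx\neq\vy\Rightarrow\neg\Phi_M$ is valid, and also iff $\vx\neq\vy\wedge\emp\wedge(\top\wand\neg\Phi_M)$ is satisfiable.
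\end{proof}

Write $\SL{\ast,\wand}$ for the logic without $\ls$. Let $\reach^+(\vx,\vy)$ hold when $h^i(s(\vx))=s(\vy)$ for some $i\geq1$.

\begin{corollary}\label{cor:variants}
Satisfiability is undecidable for $\SL{\ast,\wand}$ extended with
\begin{itemize}
\item[\textbf{\textup{(I)}}] the atomic predicate $\reach(\cdot,\cdot)=3$, already with two program variables;
\item[\textbf{\textup{(II)}}] the atomic predicate $\reach^+$, already with one program variable.
\end{itemize}
\end{corollary}

\begin{proof}
(I) In $\Phi_M$, the predicate $\ls$ occurs only within $\reach(\vx,\vy)=3$ and $\reach(\vy,\vx)=3$.

(II) Reserve only $s(\vx)$. By Lemma~\ref{lem:reduction}, it suffices to check that the closed heaps are defined by
\[
  \neg\alloc(\vx)\wedge\big(\neg\reach^+(\vx,\vx)\wand\neg\reach^+(\vx,\vx)\big).
\]
Assume $s(\vx)\notin\dom(h)$. If $h$ is closed, a walk from $s(\vx)$ to itself in $h+h'$ uses only cells of $h'$, as in Lemma~\ref{lem:closed}, so the wand holds. Otherwise $h$ has a cell $u\mapsto v$ with $v\notin\dom(h)$. The wand is then refuted by $\{s(\vx)\mapsto u\}$ if $v=s(\vx)$, and by $\{s(\vx)\mapsto u,\ v\mapsto s(\vx)\}$ if $v\neq s(\vx)$.
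\end{proof}

Two variables are necessary in Theorem~\ref{thm:main}, since $\ls(\vx,\vx)$ is equivalent to $\emp$ and $\SL{\ast,\wand}$ is decidable~\cite{CYO01}. The length three in Corollary~\ref{cor:variants}(I) cannot be lowered either: as observed in~\cite{DLM21}, the extension with $\reach(\cdot,\cdot)=2$ is in \textsc{PSpace} by~\cite{DGLM17}.

\section{Conclusion}

The undecidability of $\SL{\ast,\wand,\ls}$ follows from a single property that $\ls$ makes definable, the absence of dangling pointers. From this property the two spatial connectives define cycles and matchings, and Lemma~\ref{lem:count} supplies the arithmetic needed for a counter machine. The same proof applies to any extension of $\SL{\ast,\wand}$ that defines the closed heaps. It uses both connectives throughout, so it does not address the results and questions of~\cite{DLM21} about logics that lack one of them.

\begin{thebibliography}{99}

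\bibitem{BDL12}
R.~Brochenin, S.~Demri and E.~Lozes.
On the almighty wand.
\emph{Information and Computation} 211:106--137, 2012.

\bibitem{BK14}
J.~Brotherston and M.~Kanovich.
Undecidability of propositional separation logic and its neighbours.
\emph{Journal of the ACM} 61(2), Article 14, 2014.

\bibitem{CYO01}
C.~Calcagno, H.~Yang and P.~W. O'Hearn.
Computability and complexity results for a spatial assertion language for data structures.
In \emph{FSTTCS 2001}, LNCS 2245, pages 108--119.

\bibitem{Conway72}
J.~H. Conway.
Unpredictable iterations.
In \emph{Proceedings of the 1972 Number Theory Conference}, University of Colorado, Boulder, pages 49--52.

\bibitem{DD15}
S.~Demri and M.~Deters.
Two-variable separation logic and its inner circle.
\emph{ACM Transactions on Computational Logic} 16(2), 2015.

\bibitem{DD16}
S.~Demri and M.~Deters.
Expressive completeness of separation logic with two variables and no separating conjunction.
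\emph{ACM Transactions on Computational Logic} 17(2), 2016.

\bibitem{DGLM17}
S.~Demri, D.~Galmiche, D.~Larchey-Wendling and D.~M\'ery.
Separation logic with one quantified variable.
\emph{Theory of Computing Systems} 61(2):371--461, 2017.

\bibitem{DLM21}
S.~Demri, E.~Lozes and A.~Mansutti.
The effects of adding reachability predicates in quantifier-free separation logic.
\emph{ACM Transactions on Computational Logic} 22(2), 2021. arXiv:1810.05410.

\bibitem{Downey72}
P.~J. Downey.
Undecidability of Presburger arithmetic with a single monadic predicate letter.
Technical report, Harvard University, 1972.

\bibitem{HVW17}
M.~Horbach, M.~Voigt and C.~Weidenbach.
The universal fragment of Presburger arithmetic with unary uninterpreted predicates is undecidable.
arXiv:1703.01212, 2017.

\bibitem{IO01}
S.~Ishtiaq and P.~W. O'Hearn.
BI as an assertion language for mutable data structures.
In \emph{POPL 2001}, pages 14--26.

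\bibitem{Minsky67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{PZ21}
J.~Pagel and F.~Zuleger.
Strong-separation logic.
In \emph{ESOP 2021}. arXiv:2001.06235.

\bibitem{Reynolds02}
J.~C. Reynolds.
Separation logic: a logic for shared mutable data structures.
In \emph{LICS 2002}, pages 55--74.

\end{thebibliography}

\end{document}
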